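\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the refined approximation of\\ Landau-de Gennes energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider minimizers of the Landau-de Gennes energy as the elastic constant $L$ tends to zero. Nguyen and Zarnescu proved that, away from the singularities of the limiting harmonic map, they converge in $C^{1,\alpha}$ up to the boundary and smoothly in the interior. For a smooth nondegenerate limit they also found the term of order $L$. We give a short, self-contained proof of both results. The uniform estimates come from the maximum principle for one coercive system, satisfied by the Laplacian of the minimizer. No Bochner inequality, boundary gradient estimate or boundary layer analysis is needed.
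\end{abstract}

\section{Introduction}

A nematic liquid crystal can be described at several levels of detail \cite{dGP}. The Oseen-Frank theory records one preferred direction at each point. The Landau-de Gennes theory records a symmetric traceless $3\times3$ matrix $Q$, which also measures the degree of order and allows for biaxiality. When the elastic constant $L$ is small, the bulk energy forces $Q$ towards a surface $\cS_*$ of uniaxial matrices, and one expects the second theory to reduce to the first.

Majumdar and Zarnescu \cite{MZ} proved that minimizers $Q_L$ converge, along a subsequence, to a minimizing harmonic map $Q_*$ with values in $\cS_*$. Since $Q_*$ is uniaxial, any biaxiality of $Q_L$ has to be read from $Q_L-Q_*$. Nguyen and Zarnescu \cite{NZ} proved two theorems about this difference. The first gives $C^{1,\alpha}$-convergence up to the boundary and $C^j$-convergence in the interior, away from the singularities of $Q_*$. The second identifies the limit of $(Q_L-Q_*)/L$ when $Q_*$ is smooth and nondegenerate.

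The gradient bound behind the first theorem was simplified and extended to general potentials by Contreras, Lamy and Rodiac \cite{CLR}. As in \cite{NZ}, their proof combines a Bochner inequality with a separate estimate of the gradient on the boundary, which requires the equation for the projection of $Q_L$ onto $\cS_*$. The recent papers \cite{FWW,INSZ}, on related problems with sphere-valued limits, also use a Bochner inequality and a boundary gradient estimate. The variational method of Contreras and Lamy \cite{CL} avoids these, and yields H\"older bounds. Convergence results for other bulk or elastic energies can be found in \cite{FH,WZ}, and corrections in two dimensions are obtained by $\Gamma$-development in \cite{DRSZ}. We know of no other proof of the second theorem of \cite{NZ}.

Our aim is to prove both theorems in full by a shorter route. It rests on three observations.

First, write the Euler-Lagrange equation as $L\Delta Q=F(Q)$. Then $W=\Delta Q$ solves a linear system whose zeroth order coefficient is $F'(Q)$, and this operator degenerates along $\cS_*$. But $W$ commutes with $Q$, so we may add a double commutator without changing the system:
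\[
-L\Delta W+F'(Q)W+[Q,[Q,W]]=-\sum_{i=1}^3F''(Q)(\partial_iQ,\partial_iQ).
\]
The new coefficient is positive definite near $\cS_*$. The maximum principle therefore applies to $W$ and to all its derivatives, with no splitting into components.

Second, the resulting bound for $\Delta Q$ in terms of $\nabla Q$ can be used to \emph{prove} the gradient bound. Near a suitably chosen point of large gradient it makes $\nabla Q$ H\"older continuous at the natural scale, and this forces a definite amount of energy. The argument is the same at interior and boundary points.

Third, the error in the harmonic map equation is given by an exact formula. Its worst part is $L$ times the Laplacian of a bounded function that vanishes on the boundary. After this function is subtracted, $(Q_L-Q_*)/L$ converges in $H^1_0$. This replaces the boundary layer estimates and the interpolation in negative Sobolev spaces of \cite[Sections 7 and 8]{NZ}.

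Several ingredients are borrowed. Combining the maximum principle for $-L\Delta+\lambda$ with interpolation goes back to Bethuel, Brezis and H\'elein \cite{BBH}, and the choice of the point of large gradient to Schoen \cite{Sch}. The relation $[Q,\Delta Q]=0$ and the quantity $X_L$ of Section \ref{sec:Cj} appear in \cite{NZ}, and Section \ref{sec:first} is their computation in a more compact notation. Since we use the rotational invariance of the bulk energy, we do not cover the general potentials of \cite{CLR}. The only estimates we quote are textbook ones for the Poisson equation.

Section \ref{sec:main} states the theorems and Section \ref{sec:prelim} collects the algebra and the standard estimates. Section \ref{sec:first} finds the equations for the first order term, assuming that it exists. Sections \ref{sec:C1} and \ref{sec:Cj} prove Theorem \ref{thm1}, and Section \ref{sec:rate} proves Theorem \ref{thm2}.

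\section{Notations and main results}\label{sec:main}

Let $\Omega\subset\RR^3$ be a bounded open set with smooth boundary and outer unit normal $\nu$. Put $d(x)=\dist(x,\partial\Omega)$ and $\Omega_r(x)=\Omega\cap B_r(x)$. We give the space $M_{3\times3}$ of real matrices the scalar product $\langle V,W\rangle=\tr(V^tW)$, and denote by $\cS_0$ the subspace of symmetric traceless matrices. Repeated indices are summed, and
\[
[V,W]=VW-WV,\qquad \{V,W\}=VW+WV,\qquad (\nabla V)^2=\partial_iV\,\partial_iV .
\]
For positive constants $a^2,b^2,c^2$ and $L$, the Landau-de Gennes functional is
\[
I_L[Q]=\int_\Omega\Big[\frac L2|\nabla Q|^2+f_B(Q)\Big]dx,\qquad
f_B(Q)=-\frac{a^2}2|Q|^2-\frac{b^2}3\tr(Q^3)+\frac{c^2}4|Q|^4 .
\]
Its Euler-Lagrange equation in $H^1(\Omega,\cS_0)$ is
\begin{equation}\label{EL}
L\Delta Q=F(Q):=-a^2Q-b^2\Big(Q^2-\frac13|Q|^2\Id\Big)+c^2|Q|^2Q ,
\end{equation}
where $F$ is the gradient of $f_B$ on $\cS_0$. The minimum points of $f_B$ in $\cS_0$ form the surface
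\[
\cS_*=\Big\{s_+\Big(n\otimes n-\frac13\Id\Big):n\in\mathbb S^2\Big\},\qquad
s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.
\]
Indeed, for fixed $|Q|$ the maximum of $\tr(Q^3)$ is attained exactly at the matrices $t(n\otimes n-\frac13\Id)$ with $t\ge0$, and minimizing in $t$ gives
\begin{equation}\label{s+}
2c^2s_+^2=3a^2+b^2s_+ .
\end{equation}

Fix a smooth map $Q_b:\partial\Omega\to\cS_*$ and consider the problems
\begin{align}
&\min\big\{I_L[Q]:Q\in H^1(\Omega,\cS_0),\ Q|_{\partial\Omega}=Q_b\big\},\label{minL}\\
&\min\Big\{\int_\Omega|\nabla Q|^2dx:Q\in H^1(\Omega,\cS_*),\ Q|_{\partial\Omega}=Q_b\Big\}.\label{min*}
\end{align}
As is implicit in \cite{NZ}, we assume that the class in \eqref{min*} is not empty. Throughout, $Q_L$ is a minimizer of \eqref{minL}. We write $\Sing(Q_*)$ for the closed set of points of $\bar\Omega$ near which $Q_*$ is not smooth. The following are Theorems 1 and 2 of \cite{NZ}.

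\begin{thm}\label{thm1}
Every sequence $L_k\to0$ has a subsequence, not relabelled, along which $Q_{L_k}$ converges strongly in $H^1(\Omega,\cS_0)$ to a minimizer $Q_*$ of \eqref{min*}. Along any such sequence,
\begin{align*}
&Q_{L_k}\to Q_*\quad\text{in }C^{1,\alpha}_{\loc}(\bar\Omega\setminus\Sing(Q_*)),\quad 0<\alpha<1,\\
&Q_{L_k}\to Q_*\quad\text{in }C^{j}_{\loc}(\Omega\setminus\Sing(Q_*)),\quad j\ge2 .
\end{align*}
Moreover, define $R_L$ by
\begin{equation}\label{Rdef}
\Delta Q_L=-\frac4{s_+^2}\Big(Q_L-\frac{s_+}6\Id\Big)(\nabla Q_L)^2+R_L .
\end{equation}
For each compact $K\subset\bar\Omega\setminus\Sing(Q_*)$ there is $\bar L>0$ such that, for $L_k<\bar L$ and $j\ge0$,
\begin{equation}\label{Rest}
|\nabla^jR_{L_k}|\le C(a^2,b^2,c^2,\Omega,K,Q_b,Q_*,j)\,\frac{L_k}{d^{\,j+2}}\quad\text{in }K\cap\Omega .
\end{equation}
\end{thm}

The linearization at $Q_*$ of the harmonic map equation, that is of \eqref{Rdef} with $R_L=0$, is
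\[
\cL_{Q_*}\Psi=\Delta\Psi+\frac4{s_+^2}\Big(Q_*-\frac{s_+}6\Id\Big)\{\partial_iQ_*,\partial_i\Psi\}+\frac4{s_+^2}\Psi(\nabla Q_*)^2 .
\]
We denote by $V^\parallel$ and $V^\perp$ the components of $V\in\cS_0$ tangent and normal to $\cS_*$ at $Q_*$.

\begin{thm}\label{thm2}
Let $L_k\to0$ and let $Q_{L_k}$ converge strongly in $H^1$ to a minimizer $Q_*$ of \eqref{min*}. Suppose that $\Sing(Q_*)=\emptyset$ and that $\cL_{Q_*}:H^1_0(\Omega,M_{3\times3})\to H^{-1}(\Omega,M_{3\times3})$ is bijective. Then there is $Q_\bullet\in C^\infty(\Omega,\cS_0)$, belonging to $H^s(\Omega,\cS_0)$ for all $0<s<\frac12$, such that
\[
\frac{Q_{L_k}-Q_*}{L_k}\to Q_\bullet\quad\text{in }H^s(\Omega),\ 0<s<\tfrac12,\quad\text{and in }C^j_{\loc}(\Omega),\ j\ge0 .
\]
The components $A=Q_\bullet^\perp$ and $B=Q_\bullet^\parallel$ satisfy in $\Omega$
\begin{align}
A&=-\frac2{b^2s_+^2}\Big[\frac{6|\nabla Q_*|^2}{6a^2+b^2s_+}\Big(c^2Q_*+\frac{b^2}3\Id\Big)\Big(Q_*-\frac{s_+}6\Id\Big)-(\nabla Q_*)^2\Big],\label{Aeq}\\
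\Delta B&=-b^2\{A,B\}-\frac{6c^2|\nabla Q_*|^2}{6a^2+b^2s_+}B
-\frac4{s_+^2}\big\{(\partial_iB)^\parallel,\partial_iQ_*\big\}\Big(Q_*-\frac{s_+}6\Id\Big)-(\Delta A)^\parallel .\label{Beq}
\end{align}
\end{thm}

\begin{remark}
(a) In \eqref{Rdef} we have restored a factor $s_+$ that is missing, by a misprint, from the statement in the preprint version of \cite{NZ}.

(b) The proof also shows that $B\in H^1_0(\Omega,\cS_0)$, which is the boundary condition for \eqref{Beq}.
\end{remark}

Constants $C$ never depend on $L$. They may depend on $a^2,b^2,c^2,\Omega,Q_b$, and on $K,Q_*,j,\alpha,s$ where these occur.

\section{Preliminaries}\label{sec:prelim}

For $Q\in\cS_0$ put
\[
U(Q)=\frac2{s_+}\Big(Q-\frac{s_+}6\Id\Big).
\]
At $P=s_+(n\otimes n-\frac13\Id)\in\cS_*$ we have $U=U(P)=2n\otimes n-\Id$, so $U^2=\Id$. Call a matrix \emph{even} if it commutes with $U$ and \emph{odd} if it anticommutes with $U$. Products obey the usual parity rules. In the orthogonal decomposition
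\begin{equation}\label{split}
\cS_0=\{n\otimes m+m\otimes n:m\perp n\}\ \oplus\ \RR P\ \oplus\ \{V\in\cS_0:Vn=0\},
\end{equation}
the first summand is $T_P\cS_*$ and is odd, while the other two are even. Thus the tangential and normal components of $V\in\cS_0$ at $P$ are its odd part $\frac12(V-UVU)$ and its even part $\frac12(V+UVU)$. In particular, normal vectors commute with $P$.

Differentiating $F$, and using $|P|^2=\frac23s_+^2$ and \eqref{s+}, we find
\begin{equation}\label{F'}
F'(P)V=-\frac{b^2s_+}2\{U,V\}+2\langle P,V\rangle\Big(c^2P+\frac{b^2}3\Id\Big).
\end{equation}
Since $UP=\frac13P+\frac49s_+\Id$, the operator $F'(P)$ acts on the three summands of \eqref{split} as multiplication by
\begin{equation}\label{eig}
0,\qquad \mu:=2a^2+\tfrac13b^2s_+,\qquad b^2s_+ .
\end{equation}
For $Q\in\cS_0$, define a linear operator $H(Q)$ on $\cS_0$ by
\[
H(Q)V=F'(Q)V+[Q,[Q,V]] .
\]

\begin{lemma}\label{lem:H}
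There are $\delta,\lambda>0$ such that, on $\cN=\{Q\in\cS_0:\dist(Q,\cS_*)\le\delta\}$,
\begin{align}
\langle H(Q)V,V\rangle&\ge\lambda|V|^2\quad\text{for all }V\in\cS_0,\label{coercive}\\
\frac{s_+}4\big(U(Q)^2-\Id\big)&=\Phi(Q)F(Q),\label{Phi}
\end{align}
where $\Phi(Q):\cS_0\to M_{3\times3}$ is linear and depends smoothly on $Q$ in a neighbourhood of $\cN$.
\end{lemma}

\begin{proof}
For $P\in\cS_*$, the matrix $[P,[P,V]]=\frac14s_+^2[U,[U,V]]$ equals $s_+^2V$ if $V$ is odd and $0$ if $V$ is even. So $H(P)$ acts on the summands of \eqref{split} by the positive numbers $s_+^2$, $\mu$ and $b^2s_+$. Continuity gives \eqref{coercive}.

For small $\delta$ the nearest point $P\in\cS_*$ to $Q$ is a smooth function of $Q$. The vector $Y=Q-P$ is normal at $P$, so it commutes with $P+tY$. Hence
\[
F(Q)=\int_0^1F'(P+tY)Y\,dt=\Big(\int_0^1H(P+tY)\,dt\Big)Y .
\]
The operator in brackets is invertible by \eqref{coercive}. As the left side of \eqref{Phi} equals $\frac12(U(Q)+U(P))Y$, the lemma follows.
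\end{proof}

Note that $\tilde f_B:=f_B-\min_{\cS_0}f_B$ has a positive lower bound on $\cS_0\setminus\cN$.

We next recall some standard facts about $Q_L$. Since $F$ is cubic and $H^1\subset L^6$, elliptic regularity gives $Q_L\in H^2(\Omega)\subset C^{1/2}(\bar\Omega)$ and then $Q_L\in C^\infty(\bar\Omega)$. Since $\frac L2\Delta|Q_L|^2\ge\langle F(Q_L),Q_L\rangle$, and the right side is positive where $|Q_L|$ is large, we have
\begin{equation}\label{Linf}
|Q_L|\le C,\qquad\text{and hence}\qquad L|\Delta Q_L|\le C .
\end{equation}
Let $e_L=\frac12|\nabla Q_L|^2+L^{-1}\tilde f_B(Q_L)$.

\begin{lemma}\label{lem:H1}
Every sequence $L_k\to0$ has a subsequence along which $Q_{L_k}$ converges strongly in $H^1$ to a minimizer $Q_*$ of \eqref{min*}. Along any such sequence, $e_{L_k}\to\frac12|\nabla Q_*|^2$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
We argue as in \cite{BBH,MZ}. For every $P$ admissible in \eqref{min*}, minimality gives $\int e_L\le\frac12\int|\nabla P|^2$. So a subsequence converges weakly in $H^1$ to some $Q_*$, which is admissible by Fatou's lemma, and
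\[
\frac12\int_\Omega|\nabla Q_*|^2\le\liminf\frac12\int_\Omega|\nabla Q_{L_k}|^2\le\limsup\int_\Omega e_{L_k}\le\frac12\int_\Omega|\nabla P|^2 .
\]
Thus $Q_*$ is a minimizer. Taking $P=Q_*$ shows that the convergence is strong and that $L_k^{-1}\int\tilde f_B(Q_{L_k})\to0$.
\end{proof}

Finally, we list three classical estimates for a function $v\in C^2(\bar\Omega)$. If $B_r(x)\subset\Omega$, then \cite[Section 3.4]{GT}
\begin{equation}\label{grad}
|\nabla v(x)|\le C\Big(r^{-1}\sup_{B_r(x)}|v|+r\sup_{B_r(x)}|\Delta v|\Big).
\end{equation}
Now let $x\in\bar\Omega$ and $0<r\le r_0$, where $r_0\le1$ depends only on $\Omega$. If $v=0$ on $\partial\Omega$ and $0<\alpha<1$, then
\begin{equation}\label{holder}
r^{1+\alpha}[\nabla v]_{C^\alpha(\Omega_{r/2}(x))}\le C\sup_{\Omega_r(x)}\big(|v|+r^2|\Delta v|\big).
\end{equation}
This is the local $W^{2,p}$ estimate \cite[Theorems 9.11 and 9.13]{GT} together with Morrey's inequality, in the uniformly smooth domains $r^{-1}(\Omega-x)$. We will apply it to $Q_L-g$, where $g$ is a fixed smooth extension of $Q_b$ to $\bar\Omega$. Lastly, $\Omega_r(x)$ contains a cone with vertex $x$, radius $r$ and fixed aperture. Averaging over this cone gives
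\begin{equation}\label{cone}
|\Omega_r(x)|\ge \frac{r^3}C,\qquad |v(x)|\le \frac C{r^3}\int_{\Omega_r(x)}|v|+r\sup_{\Omega_r(x)}|\nabla v| .
\end{equation}

\section{Equations for the first order term}\label{sec:first}

Once the first order term is known to exist, its equations follow from Taylor's formula and parity.

\begin{proposition}\label{prop:first}
Let $Q_*\in C^\infty(\Omega,\cS_*)$, and suppose that $D=(Q_L-Q_*)/L$ converges to $Q_\bullet$ in $C^2_{\loc}(\Omega)$ along a sequence $L\to0$. Then $A=Q_\bullet^\perp$ and $B=Q_\bullet^\parallel$ satisfy \eqref{Aeq} and \eqref{Beq}.
\end{proposition}

\begin{proof}
Parity refers to $U_*=U(Q_*)$. Substituting $Q_*+LD$ in \eqref{EL} gives
\begin{equation}\label{taylor}
\Delta Q_*+L\Delta D=F'(Q_*)D+L\Big[-b^2D^2+2c^2\langle Q_*,D\rangle D+|D|^2\Big(c^2Q_*+\frac{b^2}3\Id\Big)\Big]+L^2c^2|D|^2D .
\end{equation}
In the limit, $\Delta Q_*=F'(Q_*)Q_\bullet=F'(Q_*)A$, which is even by \eqref{eig}. The identity $\Delta(U_*^2)=0$ then reads
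\[
U_*\Delta Q_*=-\frac2{s_+}(\nabla Q_*)^2 .
\]
Taking the trace and using \eqref{eig}, we get $\mu\langle Q_*,A\rangle=\langle Q_*,\Delta Q_*\rangle=-|\nabla Q_*|^2$. So by \eqref{F'},
\[
\Delta Q_*=-b^2s_+U_*A-\frac2\mu|\nabla Q_*|^2\Big(c^2Q_*+\frac{b^2}3\Id\Big).
\]
Multiplying by $U_*$ gives \eqref{Aeq}.

Next, $\Delta Q_*$ and $F'(Q_*)D$ are even. Taking the odd part of \eqref{taylor}, dividing by $L$ and passing to the limit, we obtain
\[
(\Delta B)^\parallel=-b^2\{A,B\}-\frac{2c^2}\mu|\nabla Q_*|^2B-(\Delta A)^\parallel .
\]
Finally, $\{U_*,B\}=0$, so that
\[
\{U_*,\Delta B\}+2\{\partial_iU_*,\partial_iB\}+\{\Delta U_*,B\}=0 .
\]
Here the first term equals $2(\Delta B)^\perp U_*$, the last term is odd, and $\partial_iU_*$ is odd. The even part of this identity therefore gives $(\Delta B)^\perp=-\{\partial_iU_*,(\partial_iB)^\parallel\}U_*$. Adding the two components of $\Delta B$ yields \eqref{Beq}.
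\end{proof}

\section{$C^{1,\alpha}$-convergence}\label{sec:C1}

In this section we prove the following uniform bounds.

\begin{proposition}\label{prop:C1}
Let $Q_{L_k}\to Q_*$ be as in Lemma \ref{lem:H1}, and let $K\subset\bar\Omega\setminus\Sing(Q_*)$ be compact. For all large $k$,
\begin{equation}\label{bounds}
Q_{L_k}\in\cN\quad\text{and}\quad|\nabla Q_{L_k}|+|\Delta Q_{L_k}|\le C\quad\text{on }K .
\end{equation}
Moreover, $Q_{L_k}\to Q_*$ in $C^{1,\alpha}_{\loc}(\bar\Omega\setminus\Sing(Q_*))$ for every $\alpha\in(0,1)$.
\end{proposition}

From now on we write $Q=Q_L$, $e=e_L$ and $W=\Delta Q$. Since $LW=F(Q)$, the matrix $W$ commutes with $Q$ and vanishes on $\partial\Omega$. Taking the Laplacian of $LW=F(Q)$, we get
\begin{equation}\label{key}
-L\Delta W+H(Q)W=-F''(Q)(\partial_iQ,\partial_iQ)\quad\text{in }\Omega,\qquad W=0\quad\text{on }\partial\Omega .
\end{equation}
We use this system through the following maximum principle.

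\begin{lemma}\label{lem:MP}
Let $x\in\Omega$, $r>0$, and suppose that $Q\in\cN$ in $\Omega_r(x)$. If $V\in C^2(\bar\Omega,\cS_0)$ vanishes on $\partial\Omega\cap B_r(x)$, then
\[
\lambda|V(x)|\le\sup_{\Omega_r(x)}\big|-L\Delta V+H(Q)V\big|+\frac{6L}{r^2}\sup_{\Omega_r(x)}|V| .
\]
\end{lemma}

\begin{proof}
Assume $V(x)\ne0$ and let $m=\sup_{\Omega_r(x)}|V|$. The function $|V(y)|-mr^{-2}|y-x|^2$ is positive at $x$ and nonpositive on the boundary of $\Omega_r(x)$. So it attains its maximum at an interior point $y$. There $|V(y)|\ge|V(x)|>0$, and the unit vector $\hat V=V/|V|$ satisfies $\langle\hat V,\Delta V\rangle\le\Delta|V|\le6mr^{-2}$. By \eqref{coercive}, at $y$,
\[
\lambda|V|\le\langle\hat V,H(Q)V\rangle\le\big|-L\Delta V+H(Q)V\big|+6Lmr^{-2}.\qedhere
\]
\end{proof}

Taking $V=W$ and using \eqref{key} and \eqref{Linf}, we obtain:

\begin{corollary}\label{cor:lap}
If $x\in\Omega$ and $Q\in\cN$ in $\Omega_r(x)$, then $|\Delta Q(x)|\le C\big(\sup_{\Omega_r(x)}|\nabla Q|^2+r^{-2}\big)$.
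\end{corollary}

The corollary leads directly to a small energy estimate. Put $\Theta(x,r)=r^{-1}\int_{\Omega_r(x)}e$.

\begin{lemma}\label{lem:eps}
There is $\epsilon_0>0$, independent of $L$, with the following property. Let $x_0\in\bar\Omega$ and $0<\rho\le r_0$. If $\Theta(x,r)\le\epsilon_0$ for all $x\in\bar\Omega\cap B_\rho(x_0)$ and $0<r\le\rho$, then $|\nabla Q(x_0)|\le2/\rho$.
\end{lemma}

\begin{proof}
Suppose not. Then the maximum of $(\rho-|y-x_0|)|\nabla Q(y)|$ over $y\in\bar\Omega\cap\bar B_\rho(x_0)$ exceeds $2$. Let it be attained at $x$, and put $r=1/|\nabla Q(x)|$. Then $2r<\rho-|x-x_0|$, so maximality gives
\begin{equation}\label{pick}
|\nabla Q(x)|=\frac1r,\qquad|\nabla Q|\le\frac2r\quad\text{in }\Omega_r(x).
\end{equation}
We claim that, for small $\epsilon_0$ and with $C$ independent of $\epsilon_0$,
\begin{equation}\label{claim}
|\Delta Q|\le Cr^{-2}\quad\text{in }\Omega_{r/4}(x).
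\end{equation}
If $r^2\le L$, this follows from \eqref{Linf}. If $r^2>L$, then $\int_{\Omega_r(x)}\tilde f_B(Q)\le\epsilon_0Lr\le\epsilon_0r^3$. Applying \eqref{cone} to $\tilde f_B(Q)$ with radius $\epsilon_0^{1/4}r$, and using \eqref{pick}, we get $\tilde f_B(Q)\le C\epsilon_0^{1/4}$ in $\Omega_{r/2}(x)$. Hence $Q\in\cN$ there, and Corollary \ref{cor:lap} with radius $r/4$ gives \eqref{claim}.

By \eqref{claim} and \eqref{holder}, $[\nabla Q]_{C^{1/2}(\Omega_{r/8}(x))}\le Cr^{-3/2}$. So $|\nabla Q|\ge1/(2r)$ in $\Omega_{\theta r}(x)$, for some $\theta\in(0,\frac18)$ independent of $L$, $r$ and $\epsilon_0$. By \eqref{cone}, $\epsilon_0\ge\Theta(x,r)\ge\theta^3/C$. This is false for small $\epsilon_0$.
\end{proof}

To verify the hypothesis of Lemma \ref{lem:eps} we need the almost monotonicity of $\Theta$, versions of which are in \cite{MZ,CLR}. We include a proof. It uses the familiar device of shifting the centre in the Pohozaev identity to gain strict star-shapedness, cf.\ \cite{Str,LR}.

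\begin{lemma}\label{lem:mono}
If $r_0=r_0(\Omega)$ is small enough, then $\Theta(x,r)\le2\Theta(x,\rho)+C\rho$ for $x\in\bar\Omega$ and $0<r\le\rho\le r_0$.
\end{lemma}

\begin{proof}
By \eqref{EL}, the symmetric tensor $\Sigma_{ij}=e\,\delta_{ij}-\langle\partial_iQ,\partial_jQ\rangle$ is divergence free. Since $|\nabla Q|^2\le2e$, its trace is at least $e$ and its eigenvalues lie in $[-e,e]$.

The exterior ball condition gives $(y-x)\cdot\nu(y)\ge-\kappa_0|y-x|^2$ for $y\in\partial\Omega$, with $\kappa_0=\kappa_0(\Omega)>0$. Let $\kappa=2\kappa_0+2$. Take $r_0\le1/\kappa$ so small that, for $r\le r_0$, there is a unit vector $m$ with $m\cdot\nu\ge\frac12$ on $\Gamma=\partial\Omega\cap B_r(x)$. For fixed $r$, the field $\xi(y)=y-x+\kappa r^2m$ satisfies
\[
|\xi|\le r+\kappa r^2\le2r\quad\text{in }\bar B_r(x),\qquad\xi\cdot\nu\ge r^2\quad\text{on }\Gamma .
\]
On $\Gamma$ we have $\tilde f_B(Q)=0$. Writing $\tau$ for components tangent to $\partial\Omega$, we get there
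\begin{align*}
\Sigma\xi\cdot\nu&=\tfrac12(\xi\cdot\nu)\big(|\nabla_\tau Q_b|^2-|\partial_\nu Q|^2\big)-\langle\xi_\tau\cdot\nabla_\tau Q_b,\partial_\nu Q\rangle\\
&\le C+Cr|\partial_\nu Q|-\tfrac12r^2|\partial_\nu Q|^2\le C .
\end{align*}
Let $E(r)=\int_{\Omega_r(x)}e$. As $\operatorname{div}(\Sigma\xi)=\tr\Sigma$ and $\Gamma$ has area at most $Cr^2$, the divergence theorem gives, for almost every $r$,
\[
E(r)\le\int_{\Omega_r(x)}\tr\Sigma\le(r+\kappa r^2)E'(r)+Cr^2 .
\]
Hence $(r^{-1}+\kappa)E(r)+Cr$ is nondecreasing on $(0,r_0]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C1}]
Let $K_\eta=\{x\in\bar\Omega:\dist(x,K)\le\eta\}$, and fix $\eta\in(0,r_0]$ with $K_{2\eta}\cap\Sing(Q_*)=\emptyset$. For $x\in K_\eta$ and $r\le\rho\le\eta$, Lemma \ref{lem:mono} gives
\[
\Theta(x,r)\le C\rho+C\rho^2\sup_{K_{2\eta}}|\nabla Q_*|^2+\frac2\rho\,\big\|e_{L_k}-\tfrac12|\nabla Q_*|^2\big\|_{L^1(\Omega)} .
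\]
By Lemma \ref{lem:H1}, this is at most $\epsilon_0$ if we first fix $\rho$ small and then take $k$ large. Lemma \ref{lem:eps} gives $|\nabla Q_{L_k}|\le2/\rho$ on $K$.

Since $K$ is arbitrary, each estimate that we obtain also holds on a slightly larger compact set. As $\int_\Omega\tilde f_B(Q_{L_k})\le CL_k$, inequality \eqref{cone} with radius $L_k^{1/4}$ gives $\tilde f_B(Q_{L_k})\le CL_k^{1/4}$ on $K$. Thus $Q_{L_k}\in\cN$ on $K$ for large $k$. Corollary \ref{cor:lap} then bounds $\Delta Q_{L_k}$, which proves \eqref{bounds}. Finally, \eqref{holder} gives local $C^{1,\alpha}$ bounds for every $\alpha<1$, and the Arzel\`a-Ascoli theorem gives the convergence.
\end{proof}

\section{$C^j$-convergence}\label{sec:Cj}

Because $H(Q)$ is positive on all of $\cS_0$, we can differentiate \eqref{key} and apply Lemma \ref{lem:MP} again.

\begin{proposition}\label{prop:Cj}
Let $\omega\subset\Omega$ be open and $\sigma(x)=\dist(x,\partial\omega)$. If $Q\in\cN$ and $|\nabla Q|+|W|\le M$ in $\omega$, then
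\[
|\nabla^{j+1}Q|+|\nabla^jW|\le C(M,j)\,\sigma^{-j}\quad\text{in }\omega,\qquad j\ge0 .
\]
\end{proposition}

\begin{proof}
The case $j=0$ is the hypothesis. Let $j\ge1$ and assume the estimate for all lower orders. Since $\sigma$ is bounded, the derivatives of order $l<j$ of $Q$, $\nabla Q$ and $W$ are then bounded by $C\sigma^{-l}$. Put
\[
p=\sup_\omega\sigma^j|\nabla^{j+1}Q|,\qquad q=\sup_\omega\sigma^j|\nabla^jW| .
\]
Both are finite because $Q\in C^\infty(\bar\Omega)$. Let $x\in\omega$ and $r=\sigma(x)/2$, so that $r\le\sigma\le3r$ in $B_r(x)$.

Apply \eqref{grad} to $\nabla^jQ$ on $B_{\theta r}(x)$, with $0<\theta\le1$. As $|\nabla^jQ|\le Cr^{1-j}$ and $|\Delta\nabla^jQ|\le qr^{-j}$ there, we get
\begin{equation}\label{p}
p\le C\theta^{-1}+C\theta q .
\end{equation}

Differentiating \eqref{key} $j-1$ times gives $L|\Delta\nabla^{j-1}W|\le C\sigma^{1-j}$. So \eqref{grad} on $B_r(x)$ yields the rough bound
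\begin{equation}\label{rough}
|\nabla^jW|\le C\sigma^{-j}\big(1+\sigma^2/L\big)\quad\text{in }\omega .
\end{equation}
If $r^2\le L$, this says that $|\nabla^jW(x)|\le Cr^{-j}$. Suppose that $r^2>L$, and let $V$ be a partial derivative of $W$ of order $j$. Differentiate \eqref{key} $j$ times. Apart from $-L\Delta V+H(Q)V$, the only terms not covered by the induction hypothesis are linear in $\nabla^{j+1}Q$, with bounded coefficients. Hence
\[
\big|-L\Delta V+H(Q)V\big|\le C(1+p)\sigma^{-j}.
\]
Lemma \ref{lem:MP} on $B_r(x)$ and \eqref{rough} now give
\[
\lambda|V(x)|\le C(1+p)r^{-j}+\frac{CL}{r^2}\,r^{-j}\Big(1+\frac{r^2}L\Big)\le C(1+p)r^{-j}.
\]
The two cases together show that $q\le C(1+p)$. Inserting this in \eqref{p} and choosing $\theta$ small, we get $p+q\le C$.
\end{proof}

To treat the remainder $R_L$, write $U=U(Q)$ and
\[
X=X_L=\frac{s_+}{4L}\,(U^2-\Id).
\]
Up to a constant factor this is the quantity $X_L$ of \cite{NZ}. By \eqref{Phi} and \eqref{EL},
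\begin{equation}\label{XW}
X=\Phi(Q)W\quad\text{wherever }Q\in\cN .
\end{equation}

\begin{lemma}\label{lem:R}
In $\Omega$ we have
\begin{equation}\label{Rid}
R_L=\frac{s_+}2\big(\Delta U+U(\nabla U)^2\big)=L\,\big(U\Delta X-2X\Delta U\big).
\end{equation}
\end{lemma}

\begin{proof}
The first equality is \eqref{Rdef}. Since $U$ commutes with $\Delta U$, we have $\frac12\Delta(U^2)=U\Delta U+(\nabla U)^2$. Multiplying on the left by $U$ gives
\[
\Delta U+U(\nabla U)^2=\tfrac12U\Delta(U^2)-(U^2-\Id)\Delta U,
\]
which is the second equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Convergence in $H^1$ and in $C^{1,\alpha}_{\loc}$ was proved in Lemma \ref{lem:H1} and Proposition \ref{prop:C1}. Given $K$, let $\omega=\{x\in\Omega:\dist(x,K)<\eta\}$, with $\eta$ so small that $\bar\omega\cap\Sing(Q_*)=\emptyset$. By Proposition \ref{prop:C1}, there is $\bar L>0$ such that Proposition \ref{prop:Cj} applies in $\omega$ for $L=L_k<\bar L$. On $K\cap\Omega$ we have $\sigma\ge\min(d,\eta)\ge d/C$. Using also \eqref{XW}, we obtain
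\begin{equation}\label{all}
|\nabla^{j+1}Q|+|\nabla^jW|+|\nabla^jX|\le Cd^{-j}\quad\text{in }K\cap\Omega,\qquad j\ge0 .
\end{equation}
This gives the convergence in $C^j_{\loc}$. Since $\Delta U=2W/s_+$, estimate \eqref{Rest} follows from \eqref{Rid}, \eqref{all} and the Leibniz rule.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

We now assume the hypotheses of Theorem \ref{thm2}, and take limits along $L=L_k$. Theorem \ref{thm1} applies to the whole sequence, and \eqref{bounds} and \eqref{all} hold with $K=\bar\Omega$ for large $k$. Put
\[
U_*=U(Q_*),\qquad D=\frac{Q-Q_*}L,\qquad Z=UX .
\]
Both $D$ and $Z$ are smooth in $\bar\Omega$ and vanish on $\partial\Omega$. We treat $Z$ and $D-Z$ separately.

\begin{lemma}\label{lem:Z}
$Z$ converges in $H^s(\Omega)$ for every $0<s<\frac12$.
\end{lemma}

\begin{proof}
By \eqref{XW} and Theorem \ref{thm1}, $Z$ converges in $C^1_{\loc}(\Omega)$ to some $Z_*$. By \eqref{all}, the difference $\zeta=Z-Z_*$ satisfies $|\zeta|\le C$ and $|\nabla\zeta|\le C/d$. Using the second bound if $|x-y|\le d(x)/2$ and the first otherwise, we get
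\[
|\zeta(x)-\zeta(y)|\le C\min\{1,|x-y|/d(x)\}.
\]
Moreover, since $0<s<\frac12$,
\[
\int_\Omega\int_{\RR^3}\frac{\min\{1,|x-y|/d(x)\}^2}{|x-y|^{3+2s}}\,dy\,dx=C\int_\Omega d(x)^{-2s}dx<\infty .
\]
By dominated convergence, both $\|\zeta\|_{L^2}$ and the Gagliardo $H^s$ seminorm of $\zeta$ tend to zero.
\end{proof}

\begin{lemma}\label{lem:DZ}
$D-Z$ converges in $H^1_0(\Omega,M_{3\times3})$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm1}, $\Delta U_*+U_*(\nabla U_*)^2=0$. Subtracting this from \eqref{Rid} and using $U-U_*=2LD/s_+$, we find
\begin{equation}\label{lin}
\cL_LD=R_L/L=U\Delta X-2X\Delta U,
\end{equation}
where
\[
\cL_L\Psi=\Delta\Psi+U\,\partial_iU\,\partial_i\Psi+U\,\partial_i\Psi\,\partial_iU_*+\Psi(\nabla U_*)^2 .
\]
As $U\to U_*$ in $C^1(\bar\Omega)$, we have $\cL_L\to\cL_{Q_*}$ in the norm of bounded operators $H^1_0\to H^{-1}$. So $\cL_L$ is invertible for large $k$, and $\cL_L^{-1}\to\cL_{Q_*}^{-1}$ in norm. It remains to show that $\cL_L(D-Z)$ converges in $H^{-1}$.

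Since $\Delta Z=U\Delta X+2\partial_i(\partial_iU\,X)-(\Delta U)X$, the term $U\Delta X$ cancels in $\cL_L(D-Z)$. Writing the first order terms of $\cL_LZ$ in divergence form, we get $\cL_L(D-Z)=G_0-\partial_iG_i$, with
\begin{align*}
G_i&=2\,\partial_iU\,X+U\,\partial_iU\,Z+UZ\,\partial_iU_*,\qquad i=1,2,3,\\
G_0&=(\Delta U)X-2X\Delta U+\big((\nabla U)^2+U\Delta U\big)Z+\partial_iU\,Z\,\partial_iU_*+UZ\Delta U_*-Z(\nabla U_*)^2 .
\end{align*}
These expressions depend on $L$ only through $U$, $\nabla U$, $\Delta U$ and $X$. All four are uniformly bounded in $\Omega$ by \eqref{Linf} and \eqref{all}, and converge pointwise by Theorem \ref{thm1} and \eqref{XW}. Hence $G_0,\dots,G_3$ converge in $L^2(\Omega)$, and $G_0-\partial_iG_i$ converges in $H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{lem:Z} and \ref{lem:DZ}, $D$ converges in $H^s(\Omega)$ for all $0<s<\frac12$. Its limit $Q_\bullet$ takes values in $\cS_0$ because $D$ does. By Lemma \ref{lem:DZ} and \eqref{all}, $D$ is bounded in $H^1_{\loc}(\Omega)$. The principal part of \eqref{lin} is the Laplacian, and its coefficients and right side are bounded in every $C^j_{\loc}(\Omega)$. So the interior $H^m$ estimates for the Poisson equation \cite[Theorem 8.10]{GT} bound $D$ in every $H^m_{\loc}(\Omega)$. Therefore $Q_\bullet$ is smooth in $\Omega$ and $D\to Q_\bullet$ in every $C^j_{\loc}(\Omega)$. Proposition \ref{prop:first} gives \eqref{Aeq} and \eqref{Beq}.
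\end{proof}

\begin{remark}
Since $U_*^2=\Id$, we have $X=\frac12(UD+DU_*)$. So the limit of $Z$ is $\frac12(Q_\bullet+U_*Q_\bullet U_*)=A$. Thus $B$ is the limit of $D-Z$, and it belongs to $H^1_0(\Omega,\cS_0)$.
\end{remark}

\end{document}
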